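\documentclass[11pt,fleqn]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{Linear Oblivious Routing in $\ell_p$: A Threshold Between Treewidth Two and Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the values of treewidth for which graphs admit a constant-competitive linear oblivious routing under an $\ell_p$ cost, $1<p<\infty$. Such a routing is a linear map from demand vectors to flows that meet them, and it is compared with the cheapest flow for each demand. For $p=2$ the electrical flow is optimal, whereas for other $p$ the general guarantees grow with the number of edges $n$.

We show that every weighted graph of treewidth two has a routing with competitive ratio $p^*/2$, where $p^*=\max\{p,p/(p-1)\}$. This bound is optimal up to an additive $1$, and the routing can be built and applied in linear time. In contrast, for every $p\neq2$ there are planar graphs of treewidth three that require ratio $\Omega((\log n)^{\alpha/2})$, where $\alpha=|1/2-1/p|$. We prove a matching upper bound for all graphs whose $3$-connected minors have bounded size, a family that contains our examples.
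\end{abstract}

\section{Introduction}

We study \emph{oblivious routing} in a connected graph $G=(V,E,w)$ with $n$ arbitrarily oriented edges and positive edge weights; parallel edges are allowed. A \emph{flow} is a vector $f\in\R^E$, and its \emph{demand} $Bf\in\R^V$ lists the net outflow at each vertex. For fixed $1<p<\infty$, the cost of $f$ is
\[
\|f\|=\Big(\sum_{e\in E}(w_e|f_e|)^p\Big)^{1/p}.
\]
Unless $p=2$, the cheapest flow is in general a nonlinear function of the demand. We ask how much is lost by insisting on a linear one. Throughout,
\[
q=\frac p{p-1},\qquad p^*=\max\{p,q\},\qquad \alpha=\Big|\frac12-\frac1p\Big|=\Big|\frac12-\frac1q\Big| .
\]

\paragraph{Linear Oblivious Routing.}
The goal is to find a linear map $A$ that sends each $d\in\R^V$ of sum zero to a flow with demand $d$, such that
\[
\forall d,\qquad \|Ad\|\le\rho\cdot\min\{\|f\|:Bf=d\}.
\]
The smallest possible \emph{competitive ratio} $\rho$ is denoted $\rho_p(G)$. This is the single-commodity notion used in fast flow algorithms \cite{KLOS14}, in which opposite flows on an edge cancel. It differs from the multicommodity notion, where their absolute values add up, and all our results concern the former.

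Electrical flows give $\rho_2(G)=1$. The tree-based schemes of Englert and R\"acke \cite{ER09}, which extend \cite{Rac08} and were made efficient in \cite{BV11}, give $\rho_p(G)=O(\log n)$ for all $p$. The same bound was recently obtained with a single electrical routing \cite{SER26}.

\paragraph{Restricted Graph Families.}
Trees have ratio $1$, so one may hope for a constant on graphs of bounded treewidth, or on planar graphs. At the endpoint $p=1$ this hope fails at once. Diamond graphs have treewidth two and need ratio $\Omega(\log n)$, by the estimate of Dilworth, Kutzarova and Ostrovskii \cite{DKO20} for projections onto their cycle spaces. For $1<p<\infty$ we know of no earlier upper bound on these families that improves on the bounds for general graphs. We settle whether a constant is possible for planar graphs and for each value of the treewidth.

\subsection{Algorithmic Framework}

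We solve one nonlinear problem in advance and use its solution as a system of coordinates. Let $f^*$ be the cheapest unit flow between two adjacent vertices, and let $\mu$ give each edge its share of $\|f^*\|^p$. A flow $f$ is represented by the function $h=f/f^*$, whose $L_p(\mu)$ norm is proportional to the cost of $f$.

Splitting the graph along its $2$-vertex cuts gives a hierarchy of subnetworks, and averaging $h$ over these subnetworks gives a martingale. The optimality of $f^*$ implies that if $f$ is a circulation, then so is each local difference of this martingale. We may therefore route a demand by taking any flow that meets it and subtracting a circulation separately at each node of the hierarchy.

\subsection{Our Contribution}

\paragraph{Series-Parallel Graphs.}
Every graph of treewidth at most two satisfies $\rho_p(G)\le p^*/2$, whatever its size and weights, and no bound below $p^*/2-1$ holds for all such graphs (Theorem~\ref{thm:sp}). Here the routing keeps the martingale differences at series compositions and discards those at parallel compositions.

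\paragraph{Treewidth Three.}
For $p\ne2$, graphs glued from copies of $K_4$ can have $\rho_p(G)=\Omega((\log n)^{\alpha/2})$ (Theorem~\ref{thm:lower}). They are planar and have treewidth three. Consequently, a graph family closed under minors and $2$-sums has bounded ratio if and only if it excludes $K_4$.

\paragraph{Small $3$-Connected Minors.}
If every $3$-connected minor of $G$ has at most $b$ edges, then $\rho_p(G)=O_p(\sqrt b\,(\log n)^{\alpha/2})$ (Theorem~\ref{thm:upper}). For each fixed $b\ge6$ the worst-case ratio is thus $\Theta((\log n)^{\alpha/2})$. We do not prove a matching upper bound for all graphs of bounded treewidth, and their exact growth rate is left open.

\subsection{Related Work}

The closest precedent for our method is \cite{DKO20}, where the cycle space of the unweighted diamond graph is identified with the span of alternate levels of the Haar system and studied in $\ell_1$. Lemma~\ref{lem:split} extends this identification to arbitrary weights and decompositions, using a measure that depends on $p$. Our lower bounds, like theirs, use the classical device of averaging a projection over a symmetry group \cite{Rud62}.

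The obstruction inside our treewidth-three graphs is a finite version of Rosenthal's uncomplemented subspace of $\ell_2\oplus\ell_p$ \cite{Ros70}. Fefferman and Klartag \cite{FK23} proved a bound depending only on $p$ for a problem dual to ours, namely linear Sobolev extension from the leaves of a radially symmetric binary tree.

\section{Preliminaries}

Let $Z=\ker B$ be the space of \emph{circulations}. A routing $A$ defines a projection $\Pi=AB$ of $\R^E$ with kernel $Z$, and the operator norm of $\Pi$ is the competitive ratio of $A$. Conversely, such a projection defines a routing by $A(Bf)=\Pi f$. Hence
\[
\rho_p(G)=\min\{\|\Pi\|:\ \Pi^2=\Pi,\ \ker\Pi=Z\}.
\]
The space $Z$ is the direct sum of the circulation spaces of the blocks of $G$. It therefore suffices to prove upper bounds for $2$-connected graphs, since a single edge has ratio $1$.

Suppose that a finite group $\Gamma$ of linear isometries of $\R^E$ preserves $Z$. The average of $\gamma(I-\Pi)\gamma^{-1}$ over $\gamma\in\Gamma$ maps into $Z$ and fixes $Z$ pointwise, so it is a projection onto $Z$. By convexity of the norm, the minimum above is then attained by some $\Pi$ that commutes with $\Gamma$.

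\paragraph{Decompositions.}
Fix distinct vertices $s,t$. A \emph{decomposition} of $G$ is a rooted tree whose nodes are edge sets $N\subseteq E$, each with two \emph{poles} $s_N,t_N$. The root is $E$, with poles $s,t$. The leaves are single edges, and the children of a node partition it. A vertex of $N$ that is not a pole differs from $s,t$ and meets no edge outside $N$.

A \emph{series} node has two children, with poles $(s_N,v)$ and $(v,t_N)$, that share only $v$. A \emph{parallel} node has two children, both with poles $(s_N,t_N)$. We use the decomposition into triconnected components \cite{Tut66,HT73} in the following form, in which $3$-connected graphs are simple and have at least four vertices.

\begin{lemma}[\cite{Tut66,HT73}]\label{lem:tutte}
Let $G$ be $2$-connected and let $s,t$ be adjacent. Then $G$ has a decomposition in which every internal node is a series node, is a parallel node, or has $k-1$ children, where $k$ is the number of edges of some $3$-connected minor of $G$. It can be found in linear time.
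\end{lemma}

A graph has treewidth at most two exactly when it has no $K_4$ minor. Such a graph has no $3$-connected minor, so only series and parallel nodes occur.

\paragraph{Martingales.}
Given a decomposition and a probability measure $\mu$ on $E$ with full support, write $\avg h_N$ for the $\mu$-average of $h$ over $N$. For an internal node $N$, let $D_N$ be the space of functions that vanish outside $N$, are constant on each child of $N$, and have mean zero. Put
\[
\Delta_Nh=\sum_{M\text{ child of }N}\big(\avg h_M-\avg h_N\big)\mathbf 1_M\in D_N .
\]
Then $h=\avg h_E+\sum_N\Delta_Nh$, and the summands are orthogonal in $L_2(\mu)$. Grouping them by depth gives a martingale difference sequence. For $u\in D_N$ write $|u|_r=\avg{|u|^r}_N^{1/r}$, and let $\|\cdot\|_r$ denote the norm of $L_r(\mu)$. We use four standard results.

\begin{enumerate}
\item[(M1)] \emph{Burkholder's inequality} \cite{Bur84}. For all signs $\theta_N=\pm1$,
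\[
\Big\|\avg h_E+\sum_N\theta_N\Delta_Nh\Big\|_p\le(p^*-1)\|h\|_p .
\]
The constant is best possible even for complete binary trees with the uniform measure and signs that depend only on depth \cite[Chapter~4]{HNVW16}.

\item[(M2)] \emph{The Burkholder--Rosenthal inequality} \cite{Bur73}. For $r\ge2$ and $u_N\in D_N$, the norm $\|\sum_Nu_N\|_r$ is bounded above and below, up to factors depending only on $r$, by
\[
\Big(\sum_N\mu(N)|u_N|_r^r\Big)^{1/r}+\Big\|\Big(\sum_N|u_N|_2^2\,\mathbf 1_N\Big)^{1/2}\Big\|_r .
\]

\item[(M3)] \emph{Doob's inequality.} For $g\ge0$ and $\sigma>1$, the function $\bar g(e)=\max_{N\ni e}\avg g_N$ satisfies $\|\bar g\|_\sigma\le\frac\sigma{\sigma-1}\|g\|_\sigma$.

\item[(M4)] \emph{The Kadec--Snobar theorem} \cite{KS71}. A $k$-dimensional subspace of a normed space is the range of a projection of norm at most $\sqrt k$.
\end{enumerate}

\paragraph{The Reference Flow.}
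Define $J_w(f)_e=w_e^p|f_e|^{p-1}\operatorname{sign}f_e$. By convexity, a flow $f$ is the cheapest for its demand if and only if $J_w(f)=B^{\mathsf T}\phi$ for some potential $\phi\in\R^V$.

\begin{lemma}\label{lem:nonzero}
If $G$ is $2$-connected, then an arbitrarily small change of the weights makes the cheapest unit $s$--$t$ flow nonzero on every edge.
\end{lemma}

\begin{proof}
Let $f$ be this flow, let $\phi$ be its potential, and suppose that its zero set $E_0$ is nonempty. It suffices to decrease $|E_0|$. Since $f$ runs from higher to lower potential, it decomposes into $s$--$t$ paths. Thus $E\setminus E_0$ is connected; let $S$ be its vertex set. By $2$-connectivity, some path in $E_0$ joins two distinct vertices of $S$.

Choose an injective $\psi:S\to\R$, and extend it to $V$ so as to minimize $\sum_{e\in E_0}|(B^{\mathsf T}\psi)_e/w_e|^q$. Define $g$ on $E_0$ by $J_w(g)=B^{\mathsf T}\psi$. The first-order conditions say that $g$ is conserved outside $S$, and the path above shows that $g\ne0$. As $E\setminus E_0$ is connected, $g$ extends to a circulation on $E$.

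Set $f'=f+\epsilon g$ and $\phi'=\phi+\epsilon^{p-1}\psi$ for a small $\epsilon>0$. On $E_0$ we have $J_w(f')=B^{\mathsf T}\phi'$. On every other edge the two sides tend to the same nonzero limit as $\epsilon\to0$, so a small change of its weight makes them equal. The unit flow $f'$ is optimal for the new weights and has fewer zeros than $f$.
\end{proof}

Changing each weight by a factor of at most $1+\delta$ changes $\rho_p$ by a factor of at most $(1+\delta)^2$. In upper bounds we may therefore assume that the cheapest unit $s$--$t$ flow $f^*$ has no zeros. From now on let
\[
\mu(e)=\frac{(w_e|f^*_e|)^p}{\|f^*\|^p},
\]
and identify a flow $f$ with $h=f/f^*$. Since $\|f\|=\|f^*\|\cdot\|h\|_p$, we can regard $Z$ as a subspace of $L_p(\mu)$ without affecting operator norms.

\begin{lemma}\label{lem:split}
Let $Z_N=Z\cap D_N$. Then $Z=\bigoplus_NZ_N$. Moreover, $Z_N=0$ at series nodes and $Z_N=D_N$ at parallel nodes.
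\end{lemma}

\begin{proof}
Let $f=f^*h$ be a circulation. The restrictions of $f$ and $f^*$ to a node $N$ are conserved away from the poles, so they are $s_N$--$t_N$ flows. Denote their values by $F_N$ and $F_N^*$. If $\phi$ is the potential of $f^*$, then
\[
\|f^*\|^p\sum_{e\in N}\mu(e)h(e)=\sum_{e\in N}f_e\,(B^{\mathsf T}\phi)_e=F_N\big(\phi(s_N)-\phi(t_N)\big).
\]
The same computation for $f^*$ gives $\|f^*\|^p\mu(N)=F^*_N(\phi(s_N)-\phi(t_N))$. Hence $F_N^*\ne0$ and
\begin{equation}\label{eq:avg}
\avg h_N=F_N/F^*_N .
\end{equation}
Thus the flow $\avg h_Nf^*\mathbf 1_N$ has the same demand as $f\mathbf 1_N$. Applying this to $N$ and to each of its children shows that $f^*\Delta_Nh$ has demand zero, that is, $\Delta_Nh\in Z_N$. Also $\avg h_E=0$ by \eqref{eq:avg}, so $h=\sum_N\Delta_Nh$. This proves the first assertion.

At a series node both children carry the values $F_N$ and $F^*_N$. Hence $\Delta_Nh=0$ for all $h\in Z$, and $Z_N=0$. At a parallel node with children $M,M'$, the function $\mathbf 1_M/F^*_M-\mathbf 1_{M'}/F^*_{M'}$ represents a nonzero circulation. It therefore has mean zero, and it spans the one-dimensional space $D_N$.
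\end{proof}

\section{Routing on Series-Parallel Graphs}

We begin with treewidth two, where the framework leaves no local choices to make.

\begin{theorem}\label{thm:sp}
Every weighted graph $G$ of treewidth at most two satisfies $\rho_p(G)\le p^*/2$. The supremum of $\rho_p$ over these graphs is at least $p^*/2-1$.
\end{theorem}

\begin{proof}
Assume that $G$ is $2$-connected. By Lemmas~\ref{lem:tutte} and~\ref{lem:split}, the operator
\begin{equation}\label{eq:Pi}
\Pi h=\avg h_E+\sum_{N\text{ series}}\Delta_Nh
\end{equation}
is a projection with kernel $Z$. It equals $(I+T)/2$, where $T$ is the operator in (M1) with $\theta_N=1$ at series nodes and $\theta_N=-1$ at parallel nodes. Therefore $\|\Pi\|\le(1+(p^*-1))/2=p^*/2$.

For the lower bound, fix $\theta\in\{\pm1\}^m$ and build a unit-weight graph $G_\theta$ from a single edge $st$ in $m$ rounds. In round $j$, replace every edge by two edges in series if $\theta_j=1$, and by two edges in parallel otherwise. This gives a complete binary decomposition with leaves indexed by $x\in\{\pm1\}^m$. The cheapest unit $s$--$t$ flow splits evenly at each parallel node, so $\mu$ is uniform.

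By Lemma~\ref{lem:split}, $Z$ is spanned by the Walsh functions $\prod_{i\in S}x_i$ with $S\neq\emptyset$ and $\theta_{\max S}=-1$. In particular, $Z$ is invariant under translations of the group $\{\pm1\}^m$, so some optimal projection commutes with them. Such a projection is diagonal in the Walsh basis, and hence it is the operator \eqref{eq:Pi}. It follows that $\rho_p(G_\theta)\ge(\|T\|-1)/2$. By the sharpness in (M1), $\|T\|$ can be made arbitrarily close to $p^*-1$.
\end{proof}

\section{A Lower Bound for Treewidth Three}

Here we show that adding one edge across each diamond of a diamond graph destroys the constant ratio.

Let $W_0$ be a single edge from $s$ to $t$. To obtain $W_m$, take vertices $s,t,v_+,v_-$ and place a copy of $W_{m-1}$ on each of the pairs $(s,v_+)$, $(v_+,t)$, $(s,v_-)$ and $(v_-,t)$. Then add one edge from $v_+$ to $v_-$, called a \emph{rung}. The graph $W_m$ has $4^m$ \emph{ordinary} edges and $\nu=(4^m-1)/3$ rungs, so $m=\Theta(\log n)$.

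For $m\ge1$, the graph $W_m+st$ is obtained from copies of $K_4$ by $2$-sums, that is, by gluing along an edge and deleting it. Hence $W_m$ is planar, has treewidth at most three, and has no $3$-connected minor other than $K_4$.

\begin{theorem}\label{thm:lower}
For every $p\ne2$ and $m\ge1$, there are weights for which $\rho_p(W_m)\ge\frac12m^{\alpha/2}-1$.
\end{theorem}

\subsection{Coordinates}

Index the four copies in one step by $(x,y)\in\Omega=\{\pm1\}^2$, where the copy touches $v_x$, and $y=1$ if it touches $s$. Ordinary edges are then indexed by sequences $((x_j,y_j))_{j\le m}\in\Omega^m$, and the rungs of level $j$ by prefixes in $\Omega^{j-1}$.

Describe a flow $f$ by the tuple $(h,z_1,\dots,z_m)$, where $h=2^mf$ on the ordinary edges and $z_j=2^{j-1}f$ on the rungs of level $j$. Given $\lambda>0$, assign weight $2^m4^{-m/p}$ to the ordinary edges and weight $\lambda2^{j-1}4^{-(j-1)/p}$ to the rungs of level $j$. With uniform expectations,
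\[
\|(h,z)\|^p=\E|h|^p+\lambda^p\sum_{j=1}^m\E|z_j|^p .
\]
Write $\epsilon_j=x_jy_j$. These are independent uniform signs.

\begin{lemma}\label{lem:W}
The circulations of $W_m$ are exactly the tuples with $h=\sum_j(\xi_jx_j+z_j\epsilon_j)$, where $\xi_j,z_j:\Omega^{j-1}\to\R$ are arbitrary.
\end{lemma}

\begin{proof}
Sending $2^{-m}$ along every ordinary edge of a copy of depth $j$ gives a flow of value $2^{-j}$ between its poles. Fix a prefix of length $j-1$ and reals $\xi,z$. Let $h=\xi x_j+z\epsilon_j$ on the sequences with this prefix, and $h=0$ elsewhere. In units of $2^{-j}$, the four copies below this prefix carry
\[
(s,v_+):\ \xi+z,\qquad (v_+,t):\ \xi-z,\qquad (s,v_-):\ -\xi-z,\qquad (v_-,t):\ -\xi+z .
\]
Sending $2z$ units on the rung, which means setting its coordinate to $z$, completes a circulation. Varying the prefix gives $2\nu$ linearly independent circulations. They span $Z$, because
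\[
\dim Z=|E|-|V|+1=(4^m+\nu)-(2+2\nu)+1=2\nu. \qedhere
\]
\end{proof}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The multiplicative group $\Gamma=\Omega^m$ acts isometrically on flows by
\[
(\gamma h)(\omega)=h(\gamma\omega),\qquad(\gamma z)_j(u)=\epsilon_j(\gamma)\,z_j(\gamma_{<j}u),
\]
where $\gamma_{<j}$ is the prefix of $\gamma$ of length $j-1$. By Lemma~\ref{lem:W} this action preserves $Z$. Take an optimal $\Pi$ that commutes with $\Gamma$, and let $P=I-\Pi$. It suffices to show that $\|P\|\ge\frac12m^{\alpha/2}$.

Let $R_j$ be the flow with $h=\epsilon_j$ and $z=0$. Let $S_j$ be the flow with $z_j\equiv1$ and all other coordinates zero. We claim that these two vectors span the eigenspace of the character $\epsilon_j$ of $\Gamma$. Indeed, every character occurs exactly once in the coordinate $h$. The characters in the coordinate $z_i$ are $\epsilon_i\chi$, with $\chi$ a character of $\Omega^{i-1}$, and $\epsilon_i\chi=\epsilon_j$ forces $i=j$ and $\chi=1$.

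The operator $P$ maps this eigenspace into its intersection with $Z$. Since $\epsilon_j$ is orthogonal to every $\xi_ix_i$, Lemma~\ref{lem:W} shows that the intersection is spanned by $R_j+S_j$. Thus for some real $a_j$,
\[
PR_j=a_j(R_j+S_j),\qquad PS_j=(1-a_j)(R_j+S_j).
\]
Suppose for contradiction that $\|P\|<\frac12m^{\alpha/2}$.

If $p>2$, choose $\lambda=m^{\alpha/2}$. From $\|R_j\|=1$ and $\|PR_j\|\ge|a_j|\lambda$ we get $|a_j|<\frac12$ for every $j$. Consequently,
\[
\|P\|\ge\frac{\|P\sum_jS_j\|}{\|\sum_jS_j\|}\ge\frac{\|\sum_j(1-a_j)\epsilon_j\|_2}{\lambda m^{1/p}}\ge\frac{m^{1/2}}{2\lambda m^{1/p}}=\frac12m^{\alpha/2}.
\]

If $p<2$, choose $\lambda=m^{-\alpha/2}$. From $\|S_j\|=\lambda$ and $\|PS_j\|\ge|1-a_j|$ we get $a_j>\frac12$ for every $j$. Consequently,
\[
\|P\|\ge\frac{\|P\sum_jR_j\|}{\|\sum_jR_j\|}\ge\frac{\lambda\big(\sum_j a_j^p\big)^{1/p}}{\|\sum_j\epsilon_j\|_2}\ge\frac{\lambda m^{1/p}}{2m^{1/2}}=\frac12m^{\alpha/2}.
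\]
Both cases contradict the assumption.
\end{proof}

\section{Routing with Small $3$-Connected Minors}

The lower bound plays an $L_2$ norm against an $L_p$ norm. We match it by choosing, at each node, a projection suited to a compromise between the two.

\begin{theorem}\label{thm:upper}
Let $G$ be a weighted graph with $n\ge3$ edges, all of whose $3$-connected minors have at most $b$ edges, where $b\ge2$. Then $\rho_p(G)\le C_p\sqrt b\,(\ln n)^{\alpha/2}$, where $C_p$ depends only on $p$.
\end{theorem}

We may assume that $G$ is $2$-connected, and that $p\ne2$ since $\rho_2=1$. Fix the decomposition of Lemma~\ref{lem:tutte}, so that $\dim D_N\le b$ for all $N$. Put $r=p^*>2$, and note that $\alpha=\frac12-\frac1r$.

The decomposition may be much deeper than $\log n$. We therefore measure the branching at an internal node by
\[
\eta_N=1-\max_{M\text{ child of }N}\frac{\mu(M)}{\mu(N)}\in(0,1).
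\]

\begin{lemma}\label{lem:holder}
Every $u\in D_N$ satisfies $|u|_2\le\sqrt2\,\eta_N^\alpha\,|u|_r$.
\end{lemma}

\begin{proof}
Write $\eta=\eta_N$. If $\eta>\frac12$, the claim follows from $|u|_2\le|u|_r$ and $\alpha\le\frac12$. Otherwise let $L$ be the union of all children but a heaviest one, and let $c$ be the value of $u$ on that child. H\"older's inequality gives $\avg{u^2\mathbf 1_L}_N\le\eta^{2\alpha}|u|_r^2$. Since $u$ has mean zero,
\[
c^2(1-\eta)^2=\avg{u\mathbf 1_L}_N^2\le\eta\,\avg{u^2\mathbf 1_L}_N .
\]
Hence $c^2(1-\eta)\le\avg{u^2\mathbf 1_L}_N$, and so $|u|_2^2\le2\avg{u^2\mathbf 1_L}_N$.
\end{proof}

The next lemma is an instance of the dyadic Carleson embedding theorem, with the Carleson constant bounded by entropy.

\begin{lemma}\label{lem:carleson}
For all numbers $a_N\ge0$ indexed by the internal nodes,
\[
\Big\|\Big(\sum_N\eta_N^{2\alpha}a_N^2\mathbf 1_N\Big)^{1/2}\Big\|_r\le\sqrt{r/2}\;(\ln n)^\alpha\Big(\sum_N\mu(N)a_N^r\Big)^{1/r}.
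\]
\end{lemma}

\begin{proof}
The distribution that $\mu$ induces on the children of $M$ has entropy at least $-\ln(1-\eta_M)\ge\eta_M$. The conditional distribution $\mu(\cdot\mid N)$ has entropy at most $\ln n$. The chain rule for entropy therefore gives
\begin{equation}\label{eq:entropy}
\sum_{M\subseteq N}\eta_M\,\mu(M)\le\mu(N)\ln n\qquad\text{for every node }N,
\end{equation}
where the sum is over internal nodes.

Let $\sigma=1/(2\alpha)$, which is the exponent conjugate to $r/2$, and let $g\ge0$ satisfy $\|g\|_\sigma=1$. For $v>0$, the maximal nodes with $\avg g_N>v$ are disjoint subsets of $\{\bar g>v\}$. Summing \eqref{eq:entropy} over them, we obtain
\[
\sum_{N:\,\avg g_N>v}\eta_N\mu(N)\le\mu(\bar g>v)\ln n .
\]
Integrating against $\sigma v^{\sigma-1}\,dv$ and applying (M3) yields $\sum_N\eta_N\mu(N)\avg g_N^\sigma\le(r/2)^\sigma\ln n$. By H\"older's inequality,
\begin{align*}
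\int g\sum_N\eta_N^{2\alpha}a_N^2\mathbf 1_N\,d\mu
&=\sum_N\mu(N)\,a_N^2\cdot\eta_N^{1/\sigma}\avg g_N\\
&\le\Big(\sum_N\mu(N)a_N^r\Big)^{2/r}\cdot\frac r2(\ln n)^{2\alpha}.
\end{align*}
Take the supremum over $g$, and then square roots.
\end{proof}

\begin{lemma}\label{lem:proj}
For any subspaces $U_N\subseteq D_N$, there is a projection $P$ of $L_r(\mu)$ onto $\bigoplus_NU_N$ that annihilates the constants and has norm $O_r(\sqrt b\,(\ln n)^{\alpha/2})$.
\end{lemma}

\begin{proof}
Let $\tau=(\ln n)^{\alpha/2}\ge1$, and equip $D_N$ with the norm $\max\{|u|_r,\ \tau\eta_N^{-\alpha}|u|_2\}$. By (M4), there is a projection $P_N$ of $D_N$ onto $U_N$ of norm at most $\sqrt b$ with respect to it. For $u\in D_N$ this gives
\begin{align}
|P_Nu|_r&\le\sqrt{2b}\;\tau\,|u|_r,\label{eq:r}\\
|P_Nu|_2&\le\sqrt b\,\big(|u|_2+\tau^{-1}\eta_N^\alpha|u|_r\big),\label{eq:two}
\end{align}
where \eqref{eq:r} uses Lemma~\ref{lem:holder}. The operator $P=\sum_NP_N\Delta_N$ is a projection onto $\bigoplus_NU_N$ that annihilates the constants.

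Fix $h$ and put $u_N=\Delta_Nh$. Denote by $X$ and $Y$ the first and second terms in (M2) for the family $(u_N)$, and by $X'$ and $Y'$ the same terms for $(P_Nu_N)$. Since $\|\sum_Nu_N\|_r\le2\|h\|_r$, we have $X+Y=O_r(\|h\|_r)$. By \eqref{eq:r}, $X'\le\sqrt{2b}\,\tau X$. By \eqref{eq:two} and Lemma~\ref{lem:carleson} with $a_N=|u_N|_r$,
\[
Y'\le\sqrt b\,\big(Y+\tau^{-1}\sqrt{r/2}\,(\ln n)^\alpha X\big)=\sqrt b\,\big(Y+\sqrt{r/2}\,\tau X\big).
\]
A second application of (M2) gives $\|Ph\|_r=O_r(X'+Y')=O_r(\sqrt b\,\tau\|h\|_r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $p>2$, apply Lemma~\ref{lem:proj} with $U_N=Z_N$. By Lemma~\ref{lem:split}, $\Pi=I-P$ is a projection with kernel $Z$.

If $p<2$, then $r=q$. Apply the lemma with $U_N$ equal to the orthogonal complement of $Z_N$ in $D_N$. By Lemma~\ref{lem:split}, the annihilator $Z^\perp\subseteq L_q(\mu)$ is the direct sum of the constants and the spaces $U_N$. Thus $h\mapsto\avg h_E+Ph$ is a projection onto $Z^\perp$, and its adjoint $\Pi$ is a projection of $L_p(\mu)$ with kernel $Z$.

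In both cases $\|\Pi\|\le1+\|P\|$.
\end{proof}

\section{Linear-Time Implementation}

Finally, we show that the routing of Theorem~\ref{thm:sp} is efficient. We count arithmetic operations and real powers at unit cost.

\begin{lemma}
On a graph of treewidth at most two, the routing \eqref{eq:Pi} can be constructed, and applied to any demand, in $O(n)$ operations.
\end{lemma}

\begin{proof}
Compute the blocks and their decompositions using Lemma~\ref{lem:tutte}. Let $\kappa_N$ be the minimum of $\|f\|^p$ over unit flows between the poles of $N$ that use only edges of $N$. For an edge, $\kappa_e=w_e^p$. For a node with children $M,M'$,
\[
\kappa_N=\kappa_M+\kappa_{M'}\quad\text{(series)},\qquad
\kappa_N^{-1/(p-1)}=\kappa_M^{-1/(p-1)}+\kappa_{M'}^{-1/(p-1)}\quad\text{(parallel)}.
\]
At a parallel node the cheapest flow splits in proportion to the two summands. One upward pass and one downward pass therefore compute $f^*$ and $\mu$. All the shares are positive, so the perturbation of Lemma~\ref{lem:nonzero} is not needed.

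Given a demand, route it along a fixed spanning tree to obtain a flow $f$. In each nontrivial block, put $h=f/f^*$ and compute all the averages $\avg h_N$ in an upward pass. Then set $g_E=\avg h_E$ at the root and proceed downward. For a child $M$ of $N$, let $g_M=g_N$ if $N$ is parallel, and $g_M=g_N+\avg h_M-\avg h_N$ if $N$ is series. The values at the leaves form the function $\Pi h$, and the output on an edge $e$ is $f^*_eg_e$. On cut edges the output equals $f$.
\end{proof}

\end{document}
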